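\documentclass[a4paper,12pt]{amsart}
\usepackage[left=3cm,right=3cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
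\newcommand{\cE}{\mathcal E}
\newcommand{\cU}{\mathcal U}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fsl}{\mathfrak{sl}_2}
\newcommand{\hg}{\mathbf g}
\newcommand{\hh}{\mathbf h}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\Lan}{\cL^{\mathrm{an}}}
\newcommand{\LGr}{\cL^{\mathrm{Gr}}}

\begin{document}

\title[Exceptional zeros of the adjoint in weight one]{Simple and double exceptional zeros of the adjoint of a weight one modular form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Roset, Rotger and Vatsal showed, under several hypotheses, that the analytic and algebraic $\cL$-invariants of the adjoint of a weight one cusp form agree up to an algebraic factor. We prove an exact formula for every ordinary $p$-stabilization at every odd prime $p$. The main case is that of a scalar Frobenius at $p$. There the adjoint $p$-adic $L$-function vanishes to order at least two, and we show that its second derivative is given by the rank two $\cL$-invariant of Greenberg and Benois, a $3\times3$ regulator of units and $p$-units. The formula needs no hypothesis from transcendence theory.
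\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $p$ be an odd prime and let $g=\sum_{n\ge1}a_nq^n\in S_1(Np^r,\eta)$ be a normalized newform, where $p\nmid N$ and $r\ge0$. Let $\alpha,\beta$ be the roots of its Hecke polynomial at $p$, with $\beta=0$ if $r>0$. We assume only that $\alpha\neq0$, so that $g_\alpha(q)=g(q)-\beta g(q^p)$ is ordinary. The adjoint $p$-adic $L$-function of $g_\alpha$ has an exceptional zero at $s=1$. In this article we prove the formula at this zero predicted by Greenberg \cite{Gr} and Benois \cite{Be}.

Fix an embedding $\bar\Q\subset\bar\Q_p$ and a sufficiently large finite extension $E$ of $\Q_p$. Let $\varrho_g:G_\Q\to\GL_2(E)$ be the Artin representation of $g$, let $V=\ad^0(g)=\fsl(E)$, and let $H$ be the number field cut out by $V$. Building on \cite{RR}, Roset, Rotger and Vatsal \cite{RRV} proved that the analytic and algebraic $\cL$-invariants of $V$ agree up to a non-zero factor in the coefficient field. They assume that $r=0$, that $\alpha\neq-\beta$ if $V$ is irreducible, and that
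\begin{enumerate}
\item[(A1)] $\alpha$ and $\beta$ are distinct modulo $p$;
\item[(A2)] $g$ has no real multiplication by a field in which $p$ splits;
\item[(A3)] $\varrho_g$ is residually irreducible.
\end{enumerate}

We call $g$ \emph{regular} if $\alpha\ne\beta$ and \emph{irregular} otherwise. For irregular forms one expects a double zero, and the $\cL$-invariant depends on a line in $V$. Maksoud \cite{Ma} and Dimitrov--Maksoud \cite{DM} computed the algebraic invariant. Betina--Dimitrov \cite{BeD} and Betina--Maksoud--Pozzi \cite{BMP} described the eigencurve at $g_\alpha$: if certain regulators are non-zero, four Hida families cross there. On the analytic side we know of earlier results only along a family with complex multiplication. The adjoint $p$-adic $L$-function of such a family factors into abelian ones, and the derivative of the Katz factor was computed by B\"uy\"ukboduk--Sakamoto \cite{BS} and Chida--Hsieh \cite{CH}. For the other families there is no such factorization.

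We first describe the analytic objects. Let $S_1^{\ord}$ be the space of ordinary $p$-adic cusp forms of weight one, tame level $N$ and character $\eta$, and let $e$ be the ordinary projector. An \emph{eigenfunctional} is a linear map $\lambda:S_1^{\ord}\to E$ such that $\lambda\circ T_n=a_n(g_\alpha)\lambda$ for all $n$. Put
\begin{equation}\label{eq:Lp}
L_p(\ad^0(g_\alpha),\lambda,s)=\frac{4}{\zeta_p(s)}\,\lambda\bigl(e(g_\alpha\cE_s)\bigr),
\end{equation}
where $\cE_s$ is the weight zero Eisenstein series of Hida's Rankin method, recalled in \S\ref{sec:an}. Every Hida family $\hg$ through $g_\alpha$ defines an eigenfunctional $\lambda_\hg\ne0$. For $\lambda=\lambda_\hg$, the function \eqref{eq:Lp} is obtained from the Hida--Schmidt function of $\hg$ by clearing its denominator and specializing to weight one. In the setting of \cite{RRV} there is no denominator, and one normalizes by $\lambda(g_\alpha)=1$. However, $(U_p-\beta)g=\alpha g_\alpha$, so
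\begin{equation}\label{eq:newform}
\lambda(g_\alpha)=(1-\beta/\alpha)\,\lambda(g).
\end{equation}
This vanishes if $g$ is irregular, and we use $\lambda(g)$ as the period instead.

We turn to the algebraic objects. Let $\chi$ be the cyclotomic character, and let $\ur:G_{\Q_p}\to\Z_p$ be the unramified homomorphism sending the arithmetic Frobenius $\Fr_p$ to $1$. If $g$ is irregular, then $G_{\Q_p}$ acts trivially on $V$. Every class $c$ in the plane $H^1(\Q,V)$ then satisfies
\begin{equation}\label{eq:XY}
c|_{G_{\Q_p}}=X(c)\log_p\chi+Y(c)\,\ur,\qquad X(c),Y(c)\in V.
\end{equation}
A line $F^+\subset V$ is \emph{admissible} if $X:H^1(\Q,V)\to V/F^+$ is bijective. This holds for all lines outside one plane, and for them
\begin{equation}\label{eq:LGr}
\LGr(\ad^0(g_\alpha),F^+)=\det\bigl(Y\circ X^{-1}\mid V/F^+\bigr).
\end{equation}
The ordinary filtration of a Hida family $\hg$ specializes to a line $F^+_\hg\subset V$. The invariants of a regular form are given in Definitions \ref{def:an} and \ref{def:Gr}.

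\begin{theorem}\label{main}
Let $p$ be odd and let $g$ be a weight one cuspidal newform with $\alpha\ne0$.
\begin{enumerate}
\item Suppose that $g$ is regular. Then $\Lan(\ad^0(g_\alpha))=\LGr(\ad^0(g_\alpha))$ in $\mathbb P^1(E)$. If \textup{(A2)} holds, this value is finite, and every eigenfunctional $\lambda$ satisfies
\[
L_p'(\ad^0(g_\alpha),\lambda,1)=(1-\beta/\alpha)\,\lambda(g)\,\LGr(\ad^0(g_\alpha)).
\]
\item Suppose that $g$ is irregular. There is a canonical bijection $\lambda\mapsto F^+_\lambda$ from non-zero eigenfunctionals up to scalars to lines in $V$, which sends $\lambda_\hg$ to $F^+_\hg$ for every Hida family $\hg$ through $g_\alpha$. Every function \eqref{eq:Lp} vanishes to order at least two at $s=1$. The line $F^+_\lambda$ is admissible if and only if $\lambda(g)\ne0$, and in that case
\[
\tfrac12L_p''(\ad^0(g_\alpha),\lambda,1)=\lambda(g)\,\LGr(\ad^0(g_\alpha),F^+_\lambda).
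\]
\end{enumerate}
\end{theorem}

Part (2) is the main result. Proposition \ref{prop:units} writes the invariant in terms of units, and Theorem \ref{thm:vector} gives the second derivative for the non-admissible lines too. Part (1) follows from the arguments of \cite{Da} and \cite{RR} and the main theorem of \cite{BD}, once the constants are kept. When (A2) fails, the definitions of \cite{RRV} have to be extended, and we do not prove that the common value is finite. Nor do we prove in general that the invariants are non-zero; see \S\ref{sec:nonzero} for what can be said.

The proof of (2) has three steps. First, we use Ohta's exact sequence to identify the space of eigenfunctionals with $V$. The same argument shows that the infinitesimal cyclotomic twist of $g_\alpha$ is an ordinary eigenform. This deformation was predicted by Darmon, Lauder and Rotger \cite{DLR}, and its existence follows from \cite{BMP} under the hypotheses made there. Second, the derivative in $s$ thereby becomes a derivative along the eigencurve, where Hida's improved factorization applies. Third, we use residues to identify $g$ and the second derivative with two commutators in $V$. The use of improved factorizations at exceptional zeros goes back to Greenberg and Stevens. For the adjoint it is due to Greenberg, Hida, Tilouine and Urban (see \cite{HTU}), Citro \cite{Ci} and Dasgupta \cite{Da}. Rankin products in weight $1+\epsilon$ also appear in \cite{CH}.

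\section{The analytic $\cL$-invariant}\label{sec:an}

\subsection{Hida families}
Let $\omega$ be the Teichm\"uller character, put $\langle n\rangle=n/\omega(n)$, and normalize $\log_p$ by $\log_p(p)=0$. Consider the module of ordinary Iwasawa-adic cusp forms of tame level $N$ whose specializations in weight $k$ have character $\eta\omega^{1-k}$. Its fibre in weight one is $S_1^{\ord}$, which contains $g$ and $g_\alpha$. Its Hecke algebra is generated by all the $T_n$, with $T_p=U_p$. Let $\cS$ and $(\cT,\fm)$ be the completed localizations of this module and of this algebra at the prime ideal of $g_\alpha$. Put
\[
x=k-1,\qquad y=-2\log(U_p/\alpha)\in\fm,\qquad \Lambda=E[[x]],\qquad Q=\cT[1/x].
\]
The eigenfunctionals are the linear forms on $\bar\cS=\cS/\fm\cS$. We write $\bar f$ for the image in $\bar\cS$ of an element $f$ of $\cS$ or of $S_1^{\ord}$. The following facts are standard.

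\begin{proposition}\label{prop:hida}
\begin{enumerate}
\item The ring $\cT$ is reduced and finite free over $\Lambda$. The pairing $(T,f)\mapsto a_1(Tf)$ identifies $\cS$ with $\Hom_\Lambda(\cT,\Lambda)$.
\item There is a deformation $\varrho:G_\Q\to\GL_2(\cT)$ of $\varrho_g$, unramified outside $Np$, with $\det\varrho=\det\varrho_g$. For each prime $\ell\neq p$ the inertia group at $\ell$ has finite image, and $\Fr_\ell$ has trace $\langle\ell\rangle^{-x/2}T_\ell$ on its invariants.
\item There is a $G_{\Q_p}$-stable line $D\subset Q^2$ such that $G_{\Q_p}$ acts on $Q^2/D$ by $\langle\chi\rangle^{-x/2}$ times the unramified character $\Fr_p\mapsto U_p$.
\end{enumerate}
\end{proposition}

\begin{proof}
Apart from reducedness and the primes $\ell\mid N$, this is due to Hida and Wiles \cite{H1}, \cite{Wi}. The representation is defined over $\cT$ because $\varrho_g$ is absolutely irreducible, and we have twisted it by $\langle\chi\rangle^{-x/2}$.

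For the rest we argue as in \cite{BD}. The eigenvalues of $\varrho_g(\Fr_\ell)$ are roots of unity, so their ratio is not $\ell^{\pm1}$ and no component of $\cT$ has monodromy at $\ell$. Hence the inertia group at $\ell$ has finite image, and its action is the same as in $\varrho_g$. Every component is therefore primitive of tame level $N$. This gives reducedness, and the trace formula follows from local-global compatibility at classical points.
\end{proof}

Enlarging $E$, we may assume that the normalization of $\cT$ is a product of rings $E[[t]]$. A \emph{Hida family through $g_\alpha$} is one of the resulting maps $\hg:\cT\to E[[t]]$. We identify it with the form $\sum\hg(T_n)q^n$. The traceless matrices over $E[[t]]$ which kill the line $\hg(D)$ form a free module of rank one. Let $\mathbf w$ be a generator, and let $F^+_\hg\subset V$ be the line spanned by $\mathbf w\bmod t$.

Since $\cT$ is reduced, there is a unique $E[[t]]$-linear map $\pi_\hg:\cS\otimes_\Lambda E[[t]]\to E((t))$ with $\pi_\hg(Tf)=\hg(T)\pi_\hg(f)$ and $\pi_\hg(\hg)=1$. Its image is $t^{-h}E[[t]]$, where $(t^h)$ is the congruence ideal of $\hg$. We put
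\[
\lambda_\hg=t^h\pi_\hg\bmod t.
\]
This is a non-zero eigenfunctional, well defined up to a scalar.

\subsection{Definition of $\Lan$}
Let $\zeta_p(s)$ be the Kubota--Leopoldt zeta function, which has residue $1-p^{-1}$ at $s=1$. Serre's Eisenstein series of weight $\kappa$ and its version of level $N$ are
\[
G^*_\kappa=\frac{\zeta_p(1-\kappa)}2+\sum_{n\ge1}\sum_{\substack{d\mid n\\ p\nmid d}}\frac{\langle d\rangle^\kappa}{d}\,q^n,\qquad
G_\kappa=\frac1{\varphi(N)}\sum_{d\mid N}d\,\mu(N/d)\,G^*_\kappa(q^d).
\]
They have the same constant term. Put $G_\kappa^{[p]}=\sum_{p\nmid n}a_n(G_\kappa)q^n$ and
\[
\cE_s=\sum_{p\nmid n}\langle n\rangle^{s-1}a_n(G_{2-2s})\,q^n .
\]
This is a $p$-adic modular form of weight zero. For a Hida family $\hg$, set
\[
L_p(\ad^0(\hg),s)=\frac4{\zeta_p(s)}\,\pi_\hg\bigl(e(\hg\,\cE_s)\bigr)\in t^{-h}E[[t,s-1]].
\]
By construction, $t^hL_p(\ad^0(\hg),s)$ specializes at $t=0$ to $L_p(\ad^0(g_\alpha),\lambda_\hg,s)$.

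\begin{remark}
The function $\pi_\hg(e(\hg\,\cE_s))$ is Hida's Rankin $p$-adic $L$-function of $\hg$ and its dual (\cite{H2}, \cite[\S5]{LLZ}). Its quotient by $\zeta_p(s)$ is the Hida--Schmidt function, by Dasgupta's factorization \cite{Da}. The normalizations in the literature differ by constants, powers of $N$, root numbers and Euler factors at $N$. These factors are non-zero and algebraic at $(g_\alpha,1)$. Ours is the normalization for which Corollary \ref{cor:family} holds with no extra factor. The proofs below use only the definition just given.
\end{remark}

\begin{definition}\label{def:an}
If $g$ is regular, there is a unique family $\hg$ through $g_\alpha$ (Theorem \ref{thm:BD}). We let $\Lan(\ad^0(g_\alpha))\in\mathbb P^1(E)$ be the value at $t=0$ of $L_p'(\ad^0(\hg),1)\in E((t))$. If $g$ is irregular and $\lambda(g)\ne0$, we put
\[
\Lan(\ad^0(g_\alpha),\lambda)=\frac{L_p''(\ad^0(g_\alpha),\lambda,1)}{2\lambda(g)}.
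\]
\end{definition}

The first definition is that of \cite{RRV} whenever $L_p(\ad^0(\hg),s)$ has no pole at $t=0$.

\subsection{The improved factorization}
We need Hida's improved factorization over the whole ring $\cT$, and not only over its branches. In $\Lambda\hat\otimes_E\cT$ put $\kappa=x\otimes1-1\otimes x$, and let $\hh=\sum(1\otimes T_n)q^n$ be the universal eigenform. Define
\[
\Phi=\frac4{1-p^{-1}}\,e\bigl(\hh\cdot G_\kappa^{[p]}\bigr),\qquad
\Theta=\frac{-2}{1-p^{-1}}\,e\bigl(\hh\cdot\kappa G_\kappa\bigr).
\]
Both products are cusp forms of weight $1+x\otimes1$, and we view $\Phi$ and $\Theta$ in $\cS\hat\otimes_E\cT$. To be precise, $e=\lim U_p^{n!}$ is applied before localizing, to the products of $\hh$ with $G_\kappa^{[p]}$ and with $((1+p)^\kappa-1)G_\kappa$, whose coefficients are bounded. Afterwards we divide the second by the unit $((1+p)^\kappa-1)/\kappa$. In particular, $e$ commutes with the specializations made below.

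\begin{lemma}\label{lem:improved}
We have $\Theta\equiv\hh\pmod\kappa$, so that $a_1((T\otimes1)\Theta)\equiv1\otimes T\pmod \kappa$ for all $T\in\cT$. Moreover,
\[
\kappa\,\Phi=2\Bigl(\exp\frac{y\otimes1-1\otimes y}2-1\Bigr)\Theta.
\]
\end{lemma}

\begin{proof}
At $\kappa=0$ the series $\kappa G_\kappa$ is the constant $-(1-p^{-1})/2$. This proves the first claim. Since $a_{pn}(G_\kappa)=a_n(G_\kappa)$, we have $G^{[p]}_\kappa=G_\kappa(q)-G_\kappa(q^p)$. Therefore
\[
U_p(\hh\,G^{[p]}_\kappa)=U_p(\hh\,G_\kappa)-(1\otimes U_p)\,\hh\,G_\kappa .
\]
Multiplying by $\kappa$ and applying $e$ gives $\kappa\Phi=2(U_p^{-1}\otimes U_p-1)\Theta$. Finally, $U_p=\alpha\exp(-y/2)$.
\end{proof}

The following consequence is the formula of \cite{Ci} and \cite{Da}.

\begin{corollary}\label{cor:family}
Let $\hg$ be a Hida family through $g_\alpha$, and write $x(t)=\hg(x)$ and $y(t)=\hg(y)$. Then $L_p'(\ad^0(\hg),1)=y'(t)/x'(t)$.
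\end{corollary}

\begin{proof}
Apply $\pi_\hg\otimes\hg$ to $\Phi$ and $\Theta$. We obtain elements of $t_1^{-h}E[[t_1,t_2]]$ with
\[
(x(t_1)-x(t_2))\,\Phi(t_1,t_2)=2\Bigl(\exp\frac{y(t_1)-y(t_2)}2-1\Bigr)\Theta(t_1,t_2)
\]
and $\Theta(t,t)=1$. Dividing by $t_1-t_2$ and setting $t_1=t_2=t$ gives $\Phi(t,t)=y'(t)/x'(t)$. Since $\cE_1=G_0^{[p]}$, we also have $\Phi(t,t)=L_p'(\ad^0(\hg),1)$.
\end{proof}

\section{Greenberg's $\cL$-invariant}

\subsection{Regular forms}
Suppose that $\alpha\ne\beta$. There is a unique $G_{\Q_p}$-stable line $D_0\subset E^2$ whose quotient is unramified with Frobenius eigenvalue $\alpha$. Let $F^+V\subset F^0V$ be the subspaces of $V$ which kill and which preserve $D_0$, respectively. Consider the deformations of $\varrho_g$ with fixed determinant in which $D_0$ lifts to a $G_{\Q_p}$-stable line. Their tangent space is
\[
C=\ker\bigl(H^1(\Q,V)\to H^1(\Q_p,V/F^0V)\bigr).
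\]
Twisting by powers of $\langle\chi\rangle$ identifies them with the ordinary deformations of \cite{BD}. The main results of that paper can thus be stated as follows.

\begin{theorem}[Bella\"iche--Dimitrov]\label{thm:BD}
If $g$ is regular, then $(\cT,\varrho)$ is the universal deformation of this kind, and $\cT\simeq E[[t]]$. One has $\cT=\Lambda$ if and only if \textup{(A2)} holds.
\end{theorem}

\begin{definition}\label{def:Gr}
In the universal deformation, let $\delta$ be the ratio of the characters of $G_{\Q_p}$ on the stable line and on its quotient. Put $\delta_0=\delta\bmod t$. Let
\[
\xi=a\log_p\chi+b\,\ur\in\Hom(G_{\Q_p},E)
\]
be the first non-zero coefficient of the power series $\log(\delta/\delta_0)$. We put $\LGr(\ad^0(g_\alpha))=b/a\in\mathbb P^1(E)$.
\end{definition}

Such a coefficient exists, because Proposition \ref{prop:hida} gives
\begin{equation}\label{eq:delta}
\log(\delta/\delta_0)=x(t)\log_p\chi+y(t)\,\ur .
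\end{equation}
If (A2) holds, then $\xi$ is the coefficient of $t$. It spans the image of $C$ in $H^1(\Q_p,F^0V/F^+V)$, which is the line used in \cite[\S3]{RRV}. By local class field theory $\xi(z)=-a\log_p(z)+b\ord_p(z)$ for $z\in\Q_p^\times$. Hence $b/a=\log_p(z)/\ord_p(z)$ for a universal norm $z$ as in \cite{RRV}, and the two definitions agree.

\subsection{Irregular forms}
Suppose that $\alpha=\beta$. Then $r=0$, and $p$ splits completely in $H$. Write $(A,B)=\mathrm{tr}(AB)$ for the invariant pairing on $\fsl$. Put $\Delta=\Gal(H/\Q)$ and
\[
\cU=(\cO_H[1/p]^\times\otimes V)^\Delta .
\]
The embedding $H\subset\Q_p$ gives maps $\log_p,\ord_p:\cU\to V$. By Dirichlet's theorem, $\ord_p$ is surjective and its kernel $(\cO_H^\times\otimes V)^\Delta$ is a line. Let $u$ be a generator of this line with algebraic coefficients. The Baker--Brumer theorem gives $\log_pu\neq0$.

By class field theory, the map $X$ of \eqref{eq:XY} is an isomorphism from $H^1(\Q,V)$ onto the plane $(\log_pu)^\perp$. This is the computation of $H^1$ in \cite[\S3.1]{RRV}, which does not use regularity. Fix a basis $c_1,c_2$ of $H^1(\Q,V)$, and put $X_i=X(c_i)$ and $Y_i=Y(c_i)$. The alternating trilinear form $(w,[A,B])$ on $V$ is non-zero. It follows that $[X_1,X_2]\neq0$, that a line $Ew$ is admissible exactly when $(w,[X_1,X_2])\ne0$, and that
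\begin{equation}\label{eq:bracket}
\LGr(\ad^0(g_\alpha),Ew)=\frac{(w,[Y_1,Y_2])}{(w,[X_1,X_2])}.
\end{equation}

The next formula is the one found in \cite{Ma} and \cite{DM} for Benois' invariant. It shows that \eqref{eq:LGr} is the same invariant.

\begin{proposition}\label{prop:units}
Let $F^+$ be admissible. Choose $v,v'\in\cU$ such that $\ord_pv$ and $\ord_pv'$ span $(F^+)^\perp$. Then
\[
\LGr(\ad^0(g_\alpha),F^+)=\frac{\det(\log_pu,\ \log_pv,\ \log_pv')}{\det(\log_pu,\ \ord_pv,\ \ord_pv')},
\]
where the determinants are taken in any one basis of $V$.
\end{proposition}

\begin{proof}
Pair a class $c\in H^1(\Q,V)$ with the Kummer class of $z\in\cU$. The local invariants away from $p$ vanish, so global reciprocity gives
\begin{equation}\label{eq:rec}
(Y(c),\ord_pz)=(X(c),\log_pz).
\end{equation}
Use $\ord_pv$ and $\ord_pv'$ as coordinates on $V/F^+$. The matrix of $X$ is obtained by pairing $X_1,X_2$ with these two vectors. By \eqref{eq:rec}, the matrix of $Y$ is obtained by pairing $X_1,X_2$ with $\log_pv$ and $\log_pv'$. The result follows because $X_1,X_2$ are coordinates on $V/E\log_pu$.
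\end{proof}

\section{The case of regular forms}

\begin{proof}[Proof of Theorem \ref{main}(1)]
By \eqref{eq:delta}, the invariant $\LGr(\ad^0(g_\alpha))$ is the value of $y(t)/x(t)$ at $t=0$. By Corollary \ref{cor:family}, the invariant $\Lan(\ad^0(g_\alpha))$ is the value of $y'(t)/x'(t)$ at $t=0$. These agree because $x(0)=y(0)=0$.

If (A2) holds, we may take $t=x$, so the common value is finite. In that case $\cS=\Lambda\hg$ and $h=0$, and every eigenfunctional satisfies $\lambda=\lambda(g_\alpha)\lambda_\hg$. We conclude by \eqref{eq:newform}.
\end{proof}

\begin{remark}
Suppose that $\varrho_g$ is induced from a real quadratic field $K$ in which $p$ splits. We describe the coefficient of $t^2$ in Definition \ref{def:Gr}. In a basis diagonalizing $\varrho_g|_{G_K}$, write $V=\chi_K\oplus W$ for the decomposition into diagonal and antidiagonal matrices. The cohomology of $\chi_K$ with ramification restricted to $Np$ vanishes in degree $1$ by class field theory, and in degree $2$ by Tate's Euler characteristic formula. So $C$ is generated by a cocycle $c$ with values in $W$ and with $c(G_{\Q_p})\subset F^+V$. Moreover, there is a cochain $d:G_\Q\to\chi_K$ such that
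\[
d(\sigma\tau)=d(\sigma)+\sigma d(\tau)+\tfrac12[c(\sigma),\sigma c(\tau)].
\]
Then $\exp(tc+t^2d)\varrho_g$ is the universal deformation modulo $t^3$, for a suitable $t$. The restriction of $d$ to $G_{\Q_p}$ is a homomorphism, and if it is non-zero it is a multiple of $\xi$. We do not know whether it is always non-zero. It is ramified exactly when $\cT$ has degree two over $\Lambda$, a condition studied in \cite{Bet}.
\end{remark}

\section{The case of irregular forms}

Throughout this section $\alpha=\beta$.

\subsection{Study of the module $\cS$}
Let $R$ be the universal ring for deformations of $\varrho_g$ to Artinian local $E$-algebras which have fixed determinant and are unramified outside $Np$. No condition is imposed at $p$. Its maximal ideal has generators $b_1,b_2$ such that the universal deformation is $(1+b_1c_1+b_2c_2)\varrho_g$ to first order. We may assume that $\varrho$ is the image of the universal deformation under a map $R\to\cT$. Put
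\[
\fn=b_1\cT+b_2\cT,\qquad d(P)=\dim_EP/\fn P
\]
for a finitely generated $\cT$-module $P$.

Choose $\gamma$ in the inertia group at $p$ with $\log_p\chi(\gamma)\ne0$, and a Frobenius element $\phi\in G_{\Q_p}$ with $\chi(\phi)=1$. Define
\[
\bX=\frac{\log\varrho(\gamma)}{\log_p\chi(\gamma)},\qquad \bY=\log(\alpha^{-1}\varrho(\phi)).
\]
These matrices come from $\fsl(R)$. By \eqref{eq:XY} we can write
\begin{equation}\label{eq:expand}
\bX=b_1\bX_1+b_2\bX_2,\qquad \bY=b_1\bY_1+b_2\bY_2,
\end{equation}
where $\bX_i,\bY_i\in\fsl(\cT)$ reduce to $X_i,Y_i$ modulo $\fm$. By Proposition \ref{prop:hida}, $\bX$ and $\bY$ act on $D$ by $x/2$ and $y/2$, and on $Q^2/D$ by $-x/2$ and $-y/2$.

\begin{lemma}\label{lem:span}
\begin{enumerate}
\item For $p\nmid n$ we have $T_n\equiv\langle n\rangle^{x/2}a_n\pmod\fn$.
\item The ideal $\fn$ contains $(x,y)^2$, and $1,x,y$ span $\cT/\fn$.
\item We have $\fn g=0$, $xg=0$ and $yg=-2g_\alpha$. In particular $\fn\ne\fm$.
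\end{enumerate}
\end{lemma}

\begin{proof}
Modulo $\fn$ the deformation $\varrho$ is constant, so (1) follows from Proposition \ref{prop:hida}(2) and the Hecke relations. Thus $x$ and $y$ topologically generate $\cT/\fn$. The determinants of $\bX$, $\bY$ and $\bX+\bY$ lie in $\fn$. They equal $-x^2/4$, $-y^2/4$ and $-(x+y)^2/4$, which proves (2).

The plane spanned by $g$ and $g_\alpha$ is a $\cT$-module on which $x=0$ and $T_\ell=a_\ell$ for $\ell\neq p$. Since $R$ is topologically generated by traces of Frobenius elements, $\fn$ kills this plane. Finally, $(U_p/\alpha-1)g=g_\alpha$ and $(U_p/\alpha-1)g_\alpha=0$, so $yg=-2g_\alpha$.
\end{proof}

By (2), $\fn$ lies in no minimal prime of $\cT$. After replacing $b_1$ by $b_1+ab_2$ for a suitable $a\in E$, we may assume that $b_1\in Q^\times$. The corresponding change of $c_1,c_2$ does not alter $[X_1,X_2]$ or $[Y_1,Y_2]$.

\begin{lemma}\label{lem:dual}
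Let $P$ be a $\cT$-module which is finite free over $\Lambda$, and put $P^*=\Hom_\Lambda(P,\Lambda)$. Then $d(P^*)=d(P)$.
\end{lemma}

\begin{proof}
The pairing $(f,z)\mapsto\Res_{x=0}f(z)$ identifies $P[1/x]/P$ with the continuous dual of $P^*$. So $P^*/\fn P^*$ is dual to the submodule of $P[1/x]/P$ killed by $\fn$. This is the kernel of $b_2$ on $b_1^{-1}P/P\simeq P/b_1P$. The latter space has finite dimension, so the kernel has the same dimension as the cokernel $P/\fn P$.
\end{proof}

\begin{theorem}[Ohta, Cais]\label{thm:ohta}
There is a finitely generated $\cT$-module $M\subset Q^2$, which spans $Q^2$ and is stable under $\varrho(G_\Q)$, such that $M^+=M\cap D$ is free of rank one over $\cT$ and $M/M^+\simeq\cS$ as $\cT$-modules.
\end{theorem}

Here $M$ is a twist of the completed localization at $g_\alpha$ of the ordinary \'etale cohomology of the tower $X_1(Np^n)$. The theorem is proved in \cite{O1}, \cite{O2} for $p\ge5$. For all odd $p$ it is contained in \cite[\S1.2]{Ca}, which applies because the weight two character $\eta\omega^{-1}$ is non-trivial on $\mu_{p-1}$. The isomorphisms of \cite{Ca} are stated after a faithfully flat extension of scalars. They descend, since they assert that $M^+$ and $(M/M^+)^*$ are free of rank one.

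Fix a generator $m$ of $M^+$ and an isomorphism $M/M^+\simeq\cS$. Since $\varrho_g$ is absolutely irreducible, $\varrho(G_\Q)$ spans $\mathrm M_2(\cT)$ over $\cT$. So $M$ is stable under $\mathrm M_2(\cT)$, and we can define
\[
\Psi:\fsl(\cT)\to\cS,\qquad\Psi(B)=Bm\bmod M^+ .
\]
The action of $\bX$ and $\bY$ on $D$ and on $Q^2/D$ shows that
\begin{equation}\label{eq:Psi}
\Psi(\bX)=\Psi(\bY)=0,\qquad\Psi([\bX,B])=-x\Psi(B),\qquad\Psi([\bY,B])=-y\Psi(B).
\end{equation}

\begin{proposition}\label{prop:structure}
\begin{enumerate}
\item We have $\cT/\fn=E[x,y]/(x,y)^2$.
\item The map $\Psi$ is surjective and induces an isomorphism $\bar\Psi:V\to\bar\cS$. Up to a scalar, $\bar\Psi$ is independent of the choices made.
\item Let $\hg$ be a Hida family through $g_\alpha$. Then $\lambda_\hg\circ\bar\Psi=(w,\cdot)$ for a generator $w$ of $F^+_\hg$.
\end{enumerate}
\end{proposition}

\begin{proof}
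(1) As $M$ is stable under $\mathrm M_2(\cT)$, we have $M=I\oplus I$ for a finitely generated $\cT$-module $I\subset Q$ which spans $Q$. The elements $xm=2\bX m$ and $ym=2\bY m$ lie in $\fn M$. By Lemma \ref{lem:span}(2), the image of $M^+$ in $M/\fn M$ therefore has dimension at most one. With Lemma \ref{lem:dual} this gives
\[
2d(I)=d(M)\le1+d(\cS)=1+d(\cT)\le4 .
\]
Suppose that $d(I)=1$. Since $R$ is complete, $I=Ri$ for some $i$, and $i\in Q^\times$. Then $\cT i=Ri$, so $R\to\cT$ is surjective and $\fn=\fm$. This contradicts Lemma \ref{lem:span}(3). Hence $d(I)=2$ and $d(\cS)=d(\cT)=3$, which proves (1).

(2) Write $m=(m_1,m_2)$, and consider the $\cT$-bilinear product
\[
I\times I^*\to\cT^*=\cS,\qquad i\cdot f=\bigl(T\mapsto f(Ti)\bigr).
\]
Since $M/M^+$ is free over $\Lambda$, the restriction $M^*\to(M^+)^*$ is surjective. This says that $\cS=m_1\cdot I^*+m_2\cdot I^*$. If $m_1$ and $m_2$ were linearly dependent over $E$ in $I/\fn I$, we would get $3=d(\cS)\le d(I^*)=2$. So they form a basis of $I/\fn I$, and they generate $I$. Thus
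\[
M=\mathrm M_2(\cT)m=\fsl(\cT)m+M^+,
\]
and $\Psi$ is surjective. By \eqref{eq:expand} and \eqref{eq:Psi}, both $x\cS$ and $y\cS$ lie in $\fn\cS$. Hence $\fm\cS=\fn\cS$, the space $\bar\cS$ has dimension three, and $\bar\Psi$ is bijective.

The kernel of $\Psi$ consists of the matrices preserving $D$, and involves no choice. So $\Psi$ is unique up to an automorphism of $\cS$, that is, up to $\cT^\times$.

(3) The map $\pi_\hg\circ\Psi$ extends to a non-zero linear form on $\fsl(E((t)))$ which kills the matrices preserving $\hg(D)$. It is therefore a multiple of $(\mathbf w,\cdot)$. By (2), $t^h\pi_\hg\circ\Psi$ maps $\fsl(E[[t]])$ onto $E[[t]]$, so it is a unit multiple of $(\mathbf w,\cdot)$. Now reduce modulo $t$.
\end{proof}

Under the hypotheses of \cite{BMP}, the equality $\dim_E M/\fm M=4$, which also follows from this proof, is part of their Theorem B.

\subsection{Computation of the second derivative}
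All the functions \eqref{eq:Lp} are obtained by applying $\lambda$ to
\[
\mathbf L(s)=\frac4{\zeta_p(s)}\,\overline{e(g_\alpha\cE_s)}\in\bar\cS[[s-1]].
\]
The pairing $(f,T)\mapsto\Res_{x=0}a_1(Tf)$ identifies $\cS[1/x]/\cS$ with the continuous dual of $\cT$. By Proposition \ref{prop:structure}(1), we can choose $\Omega_1,\Omega_x,\Omega_y\in\cS[1/x]$ representing the linear forms on $\cT/\fn$ dual to the basis $1,x,y$. Their classes form a basis of the submodule of $\cS[1/x]/\cS$ killed by $\fn$, and
\begin{equation}\label{eq:Omega}
x\Omega_x\equiv y\Omega_y\equiv\Omega_1,\qquad x\Omega_y\equiv y\Omega_x\equiv0\pmod\cS .
\end{equation}
In particular $x\Omega_1\in y(x\Omega_y)+x\cS$ and $y\Omega_1\in x(y\Omega_x)+y\cS$. Therefore
\begin{equation}\label{eq:Omega1}
x\Omega_1,\ y\Omega_1\in\fm\cS .
\end{equation}

\begin{proposition}\label{prop:analytic}
In $\bar\cS$ we have
\[
\bar g=-2\,\overline{x\Omega_y},\qquad
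\mathbf L(s)=2\,\overline{y\Omega_x}\,(s-1)^2+O\bigl((s-1)^3\bigr).
\]
\end{proposition}

\begin{proof}
Let $\tilde g\in\cS$ lift $g\in\cS/x\cS$. Then $\tilde g/x$ represents the linear form $T\mapsto a_1(Tg)$. By Lemma \ref{lem:span}(3), this form kills $\fn$ and takes the values $1,0,-2$ on $1,x,y$. So $\tilde g/x\equiv\Omega_1-2\Omega_y\pmod\cS$. Multiplying by $x$ and using \eqref{eq:Omega1} gives the first formula.

Let $E[\epsilon]$ be the ring of dual numbers. By Proposition \ref{prop:structure}(1), there is a homomorphism $\nu:\cT\to E[\epsilon]$ with $\nu(\fn)=0$, $\nu(y)=0$ and $\nu(x)=2\epsilon$. By Lemma \ref{lem:span}(1),
\[
\nu(T_n)=(1+\epsilon\log_pn)\,a_n\qquad(p\nmid n).
\]
Write $\hh^\nu$, $\Phi^\nu$ and $\Theta^\nu$ for the images of $\hh$, $\Phi$ and $\Theta$ under $1\otimes\nu$. This map sends $\kappa$ to $x-2\epsilon$.

We first claim that
\begin{equation}\label{eq:swap}
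e\bigl(\hh^\nu G^{[p]}_{-2\epsilon}\bigr)=e\bigl(g_\alpha\cE_{1+\epsilon}\bigr).
\end{equation}
Indeed, for $j\ge1$ the coefficients of $q^{np^j}$ in the two products differ by
\[
\epsilon\sum_{\substack{n_1+n_2=np^j\\ p\nmid n_1n_2}}(\log_pn_1-\log_pn_2)\,a_{n_1}\,a_{n_2}(G^{[p]}_0).
\]
Here $n_1\equiv-n_2\pmod{p^j}$, so $\log_pn_1-\log_pn_2\in p^j\Z_p$. The other factors are bounded. The difference thus tends to zero as $j\to\infty$, which proves \eqref{eq:swap}.

Write $\Phi^\nu=\Phi_0+\epsilon\Phi_1$ with $\Phi_0,\Phi_1\in\cS$. Setting $x=0$ in the definition of $\Phi^\nu$ and using \eqref{eq:swap}, we get
\begin{equation}\label{eq:taylor}
\mathbf L(s)=\frac{1-p^{-1}}{\zeta_p(s)}\Bigl(\bar\Phi_0+(s-1)\bar\Phi_1+O\bigl((s-1)^2\bigr)\Bigr).
\end{equation}

It remains to compute $\bar\Phi_0$ and $\bar\Phi_1$. The element $x-2\epsilon$ is invertible in $E((x))[\epsilon]$. By the first part of Lemma \ref{lem:improved}, for all $T\in\cT$,
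\[
\Res_{x=0}\frac{a_1(T\Theta^\nu)}{x-2\epsilon}=a_1(T\Theta^\nu)\big|_{x=2\epsilon}=\nu(T).
\]
This means that
\[
\frac{\Theta^\nu}{x-2\epsilon}\equiv\Omega_1+2\epsilon\,\Omega_x\pmod{\cS[\epsilon]}.
\]
By the second part of that lemma, $\Phi^\nu$ is the product of the left-hand side with $2(\exp(y/2)-1)$, which lies in $y(1+\fm)$. Hence $\bar\Phi_0=\overline{y\Omega_1}=0$ and $\bar\Phi_1=2\,\overline{y\Omega_x}$. Since $(1-p^{-1})/\zeta_p(s)=(s-1)+O((s-1)^2)$, the second formula follows from \eqref{eq:taylor}.
\end{proof}

\subsection{Computation of the commutators}
We now find the same two elements of $\bar\cS$ on the Galois side.

\begin{proposition}\label{prop:algebraic}
There is a constant $\tau\in E^\times$ such that
\[
\bar\Psi([X_1,X_2])=\tau\,\overline{x\Omega_y},\qquad
\bar\Psi([Y_1,Y_2])=-\tau\,\overline{y\Omega_x}.
\]
\end{proposition}

\begin{proof}
In $\cS[1/x]$ put $\Xi_X=-\Psi(\bX_2)/b_1$ and $\Xi_Y=-\Psi(\bY_2)/b_1$. From \eqref{eq:expand} and $\Psi(\bX)=0$ we get $b_2\Xi_X=\Psi(\bX_1)$. So $\fn\,\Xi_X\subset\cS$, and likewise $\fn\,\Xi_Y\subset\cS$. By \eqref{eq:Psi},
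\[
x\,\Xi_X=\Psi([\bX,\bX_2])/b_1=\Psi([\bX_1,\bX_2]).
\]
The same computation for $\bY$ and for $\bX+\bY$ gives
\[
y\,\Xi_Y=\Psi([\bY_1,\bY_2]),\qquad
(x+y)(\Xi_X+\Xi_Y)=\Psi([\bX_1+\bY_1,\bX_2+\bY_2]).
\]
In particular these three elements lie in $\cS$. In view of \eqref{eq:Omega}, the first two inclusions show that
\[
\Xi_X\equiv a\Omega_1+\tau\Omega_y,\qquad\Xi_Y\equiv a'\Omega_1+\tau'\Omega_x\pmod\cS
\]
for some $a,a',\tau,\tau'\in E$. The third gives $(\tau+\tau')\Omega_1\in\cS$, so $\tau'=-\tau$. Multiply the two congruences by $x$ and by $y$, respectively, and use \eqref{eq:Omega1}. This yields the stated formulas. Finally, $\tau\neq0$ because $[X_1,X_2]\ne0$ and $\bar\Psi$ is injective.
\end{proof}

\begin{theorem}\label{thm:vector}
Let $\iota:\bar\cS\to V$ be the isomorphism $-\frac\tau2\bar\Psi^{-1}$. Then
\[
\iota(\bar g)=[X_1,X_2],\qquad
\iota(\mathbf L(s))=[Y_1,Y_2]\,(s-1)^2+O\bigl((s-1)^3\bigr).
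\]
\end{theorem}

\begin{proof}
Combine Propositions \ref{prop:analytic} and \ref{prop:algebraic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Every eigenfunctional has the form $\lambda=(w,\iota(\cdot))$ for a unique $w\in V$. Put $F^+_\lambda=Ew$. By Proposition \ref{prop:structure}, this is a canonical bijection which sends $\lambda_\hg$ to $F^+_\hg$. By Theorem \ref{thm:vector}, we have $\lambda(g)=(w,[X_1,X_2])$ and
\[
L_p(\ad^0(g_\alpha),\lambda,s)=(w,[Y_1,Y_2])\,(s-1)^2+O\bigl((s-1)^3\bigr).
\]
The remaining assertions follow from \eqref{eq:bracket} and the criterion for admissibility which precedes it.
\end{proof}

\begin{remark}
Suppose that $g$ has real multiplication by $K$. Then $V=\chi_K\oplus W$, where $W$ is induced from a totally odd character of $K$, and $X$ and $Y$ take values in $W$. So $\Lan(\ad^0(g_\alpha),\lambda)=\det(Y\circ X^{-1}\mid W)$ does not depend on $\lambda$. By \eqref{eq:rec}, it is Gross's rank two regulator of that character.
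\end{remark}

\section{The order of vanishing}\label{sec:nonzero}

We keep the assumption $\alpha=\beta$. Theorem \ref{thm:vector} reduces the question of whether the zero is exactly double to one about logarithms of algebraic numbers.

\begin{corollary}
The function $\mathbf L(s)$ has a zero of order exactly two at $s=1$ if and only if $\log_p:\cU\to V$ is surjective. This holds if $g$ has complex multiplication.
\end{corollary}

\begin{proof}
We have $[Y_1,Y_2]\ne0$ if and only if $Y$ is injective. By \eqref{eq:rec}, the map $X$ identifies $\ker Y$ with $(\log_p\cU)^\perp$. This proves the first claim. The surjectivity in question is the $V$-part of the Gross--Kuz'min conjecture for $H$. Maksoud proved that conjecture for abelian extensions of imaginary quadratic fields \cite{Ma}.
\end{proof}

The weak $p$-adic Schanuel conjecture says that $\Q$-linearly independent $p$-adic logarithms of algebraic numbers are algebraically independent. A proof has recently been announced by OpenAI (see \cite[\S3]{An}). We keep it as a hypothesis, and use it only in the next result. Its relation to the admissibility of $F^+_\hg$ is discussed in \cite{BMP}, and its relation to non-vanishing in \cite{DM}.

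\begin{corollary}
Assume the weak $p$-adic Schanuel conjecture. For every Hida family $\hg$ through $g_\alpha$ we have $\lambda_\hg(g)\neq0$, and $L_p(\ad^0(g_\alpha),\lambda_\hg,s)$ vanishes to order exactly two at $s=1$.
\end{corollary}

\begin{proof}
Let $w$ span $F^+_\hg$. The matrix $\mathbf w$ is nilpotent and orthogonal to $\hg(\bX)$ and $\hg(\bY)$. Since $\hg(b_1)\neq0$, we deduce from \eqref{eq:expand} that
\begin{equation}\label{eq:quartic}
(w,w)=0,\qquad(w,X_1)(w,Y_2)=(w,X_2)(w,Y_1).
\end{equation}
By Theorem \ref{thm:vector}, it suffices to prove the following.
\begin{enumerate}
\item[$(*)$] No non-zero solution of \eqref{eq:quartic} over $\bar\Q_p$ is orthogonal to $[X_1,X_2]$ or to $[Y_1,Y_2]$.
\end{enumerate}

Let $\varpi\in\cO_H[1/p]^\times\otimes\Q$ have valuation $1$ at the chosen prime above $p$ and $0$ at the others. For a homomorphism $l:\cO_H[1/p]^\times/p^\Z\to\bar\Q_p$, let $A_l$ be the endomorphism $\sum_{\sigma\in\Delta}l(\sigma\varpi)\sigma^{-1}$ of $V\otimes\bar\Q_p$. Applying \eqref{eq:rec} to $z=\sum_\sigma\sigma\varpi\otimes\sigma B$ for $B\in V$ gives $Y_i=A_{\log_p}X_i$.

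Whenever $l(u)\ne0$, we can formulate $(*)$ with a basis $X_1,X_2$ of $l(u)^\perp$ and with $Y_i=A_lX_i$. The $l$ for which it holds form a Zariski open subset, defined over $\bar\Q$, of an affine space. By hypothesis $\log_p$ is a generic point of that space. So it is enough to find one $l$ satisfying $(*)$.

The irreducible constituents of $V$ are pairwise non-isomorphic and orthogonal. As $l$ varies, $l(u)$ runs through one of them. Independently, $A_l$ runs through all endomorphisms preserving each constituent. Indeed, the values of $l$ on units and on the $\sigma\varpi$ are subject only to $\sum_\sigma l(\sigma\varpi)=0$, and $\sum_\sigma\sigma$ kills $V$. We can therefore choose $l$ and an orthonormal basis $e_1,e_2,e_3$ with $l(u)=e_3$, $A_le_1=e_1$ and $A_le_2=2e_2$. Then \eqref{eq:quartic} reads
\[
w_1^2+w_2^2+w_3^2=0,\qquad w_1w_2=0,
\]
and both commutators are non-zero multiples of $e_3$. No non-zero solution has $w_3=0$, so $(*)$ holds.
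\end{proof}

\end{document}
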